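# Bounds, fall-off and horizon sign of the vacuum polarization on topological black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the renormalized vacuum polarization of a scalar field in the Hartle–Hawking state on four-dimensional topological Schwarzschild–anti-de Sitter black holes of positive mass. For any field mass and coupling above the Breitenlohner–Freedman bound, we prove that it exceeds the anti-de Sitter vacuum value everywhere, and we find the exact rate at which the excess decays. For a massless, conformally coupled field we prove that the horizon value is negative on all planar and hyperbolic horizons. On spherical horizons it changes sign exactly once, at a radius between $3L/5$ and $3L/4$, where $L$ is the anti-de Sitter length. This disproves the conjecture of Morley, Taylor and Winstanley that the sign decides thermodynamic stability.

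*Keywords:* vacuum polarization, topological black holes, comparison theorems

## 1. Introduction

The renormalized vacuum polarization (VP) $\langle\hat\phi^2\rangle$ is the simplest local observable of a quantum scalar field on a curved background. Even so, few exact statements about it are available on four-dimensional black holes. The best known is Candelas' value $1/192\pi^2M^2$ on the Schwarzschild horizon [1].

On asymptotically anti-de Sitter (adS) black holes the VP has been obtained numerically. Flachi and Tanaka [2] treated spherical horizons. Morley, Taylor and Winstanley (MTW) [3] treated spherical, planar and hyperbolic horizons for a massless, conformally coupled field. Later work varied the field mass and coupling for spherical horizons [4], and the boundary conditions for the conformal field [5].

In each of their examples, MTW found that the VP approaches the pure adS vacuum value from above. They asked whether the effects of horizon topology on this approach persist for other masses and couplings. They also conjectured that a black hole is thermodynamically unstable when the VP on its horizon is positive, and stable when it is negative.

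We address both questions. Let the black hole have mass $M>0$, horizon radius $r_h$ and horizon curvature $k\in\{-1,0,1\}$. Let the field have mass $\mu$ and coupling $\xi$, and satisfy Dirichlet conditions at infinity. Define

$$m^2=\mu^2+\xi R=\frac{\Delta(\Delta-3)}{L^2},\quad \Delta>\tfrac32,\qquad E(r)=\langle\hat\phi^2\rangle_{\rm HH}-\langle\hat\phi^2\rangle_{\rm adS}. \tag{1.1}$$

Here HH denotes the Hartle–Hawking state, and the last term is the vacuum value for the same field on pure adS.

**Theorem 1.** $E(r)>0$ for all $r\ge r_h$. More generally, $(-\partial/\partial m^2)^nE>0$ for all $n\ge0$.

**Theorem 2.** For large $r$, the excess $E(r)$ lies between two positive constant multiples of

$$r^{-2\Delta}\quad(\Delta<3),\qquad r^{-6}\log r\quad(\Delta=3),\qquad r^{-6}\quad(\Delta>3).$$

For $\Delta>3$ we have $E\sim C_\Delta M^2L^2/r^6$, where $C_\Delta>0$ depends only on $\Delta$.

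**Theorem 3.** Let $\mu=0$ and $\xi=1/6$. For $k=0,-1$ the VP on the horizon is negative. For $k=1$ there is a radius $r_*\in(3L/5,\,3L/4)$ such that the VP on the horizon is positive for $r_h<r_*$ and negative for $r_h>r_*$.

Several of the ideas have antecedents. Theorem 1 is a short consequence of the heat kernel comparison of Cheeger and Yau [6]. Sanders [7] obtained positivity of the Wick square on ultrastatic space-times from the positive mass theorem. Green's function comparisons on positively curved manifolds have been developed by Gursky and Malchiodi [8] and by Manea [9]. The threshold $2\Delta=6$ is analogous to the one found by Grinberg and Maldacena [10] for a field sourced by the squared Weyl tensor. The change of variables behind Theorem 3 is of Green–Liouville type, a technique applied to horizon values by Breen and Ottewill [11]. Here we use it to obtain inequalities.

Section 2 collects the geometry we need. Theorems 1, 2 and 3 are proved in Sections 3, 4 and 5 respectively, and Section 6 discusses their consequences. We set $G=\hbar=c=k_B=1$ and, in the proofs, $L=1$.

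## 2. Topological black holes

The Euclidean black hole $X$ has metric

$$ds^2=f\,d\tau^2+\frac{dr^2}{f}+r^2d\Omega_k^2,\qquad f=k-\frac{2M}{r}+r^2, \tag{2.1}$$

where $d\Omega_k^2$ is the metric of the unit sphere, the plane or the hyperbolic plane. The coordinate $\tau$ has period $2\pi/\kappa$, and

$$2M=r_h(k+r_h^2),\qquad \kappa=\frac{k+3r_h^2}{2r_h}. \tag{2.2}$$

For $k=-1$, positive mass means $r_h>1$.

The manifold $X$ is complete and has $R_{ab}=-3g_{ab}$. The $(\tau,r)$ plane and the angular plane have sectional curvature $-1+2M/r^3$, and the mixed planes have $-1-M/r^3$. The squared Weyl tensor is $48M^2/r^6$.

Spherical black holes have two stability thresholds [12]. The specific heat is positive for $r_h>L/\sqrt3$ (local stability). The free energy is below that of thermal adS for $r_h>L$ (global stability).

We shall need the fact that the spectrum of $-\Box$ on $X$ lies in $[9/4,\infty)$. For $k\le0$ this follows from the positive supersolution

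$$\left(-\Box-\tfrac94\right)r^{-3/2}=\left(\frac{9M}{2r^3}-\frac{3k}{4r^2}\right)r^{-3/2}\ge0 .$$

For $k=1$, the vector field $V=r^{-2}(r^3-r_h^3)\partial_r$ has $|V|\le1$ and divergence $3$. Hence $3\|w\|^2=-2\int wV\cdot\nabla w\le2\|w\|\,\|\nabla w\|$ for every test function $w$.

## 3. Quantum scalar fields and comparison with pure adS

By Section 2, the operator $P=-\Box+m^2$ satisfies $P\ge(\Delta-\frac32)^2>0$. The Hartle–Hawking Green's function with Dirichlet conditions is the kernel of its inverse on $L^2(X)$:

$$G(x,y)=\int_0^\infty e^{-m^2t}K_t(x,y)\,dt,$$

where $K_t$ is the heat kernel. Its radial modes are regular at the horizon and decay like $r^{-\Delta}$, as in [3,4].

The corresponding kernels on Euclidean adS space $\mathbb H^4$ depend only on the geodesic distance $d$. We call them $K^0_t(d)$ and $G_0(d)$. The latter is a positive multiple of $e^{-\Delta d}\,{}_2F_1(\Delta,\frac32;\Delta-\frac12;e^{-2d})$. Thus $G_0$ and $-G_0'$ are positive, and are comparable to $e^{-\Delta d}$ for $d\ge1$.

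Up to terms that vanish at coincidence, the Hadamard parametrix [13] on an Einstein four-manifold depends only on $d$, $m^2$, $R$ and the renormalization length. It is therefore the same on $X$ and $\mathbb H^4$, and

$$E(x)=\lim_{y\to x}\big[G(x,y)-G_0(d(x,y))\big]. \tag{3.1}$$

In particular, $E$ does not depend on the renormalization length.

The first two coefficients in the short-time expansions [14] of $K_t(x,y)$ and $K_t^0(d)$ differ by $O(d^3)$ and $O(d)$ respectively. For $t\le1$ and $y$ near $x$, it follows that

$$|K_t(x,y)-K^0_t(d)|\le Ct^{-2}e^{-d^2/4t}(d^3+td)+C\le C't^{-1/2}.$$

For $t\ge1$ both kernels are $O(e^{-9t/4})$. Dominated convergence then gives

$$E(x)=\int_0^\infty e^{-m^2t}\big[K_t(x,x)-K_t^0(0)\big]\,dt. \tag{3.2}$$

The theorem of Cheeger and Yau [6] states that $K_t(x,y)\ge K^0_t(d(x,y))$ on every complete four-manifold with $R_{ab}\ge-3g_{ab}$. So the bracket in (3.2) is nonnegative, and also

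$$G(x,y)\ge G_0(d(x,y)). \tag{3.3}$$

The next heat kernel coefficients differ by $1/180$ of the squared Weyl tensor [14]. The bracket therefore tends to $M^2/60\pi^2r^6>0$ as $t\to0$. Differentiating (3.2) under the integral proves Theorem 1. ∎

## 4. Vacuum polarization far from the black hole

In this section $x$ is a point at large radius $r$ with $\tau=0$. The positive constants $c$ and $C$ are independent of $r$.

### 4.1. Geodesics

Consider the geodesic leaving $x$ in the direction $v\in S^3$. Let $t$ be its arc length and $\rho(t)$ its radial coordinate. Write the volume element in geodesic polar coordinates as $j\sinh^3t\,dt\,dv$, with $j=0$ beyond the cut point.

Before the cut point, write the shape operator of the geodesic sphere as $\coth t+A$ and the tidal operator as $-1+\mathcal T$. Put $b=-\operatorname{tr}A=-\partial_t\log j$. The Riccati equation [15] gives

$$\dot A+2A\coth t+A^2=-\mathcal T,\qquad \dot b+2b\coth t=\operatorname{tr}A^2+\operatorname{tr}\mathcal T, \tag{4.1}$$

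with $A(0)=0$. On $X$ we have $\operatorname{tr}\mathcal T=0$, so $b\ge0$ and $j$ is nonincreasing.

The energy $\mathcal E=f\dot\tau$ and the angular momentum $\ell$ are conserved, and $\dot\rho^2=f-\mathcal E^2-f\ell^2/\rho^2$. Fix a large radius $r_0$. The following hold in the region $\rho\ge r_0/2$.

* **(a)** If $\alpha$ is the angle to the radial direction, then $\rho^2\sin^2\alpha=\mathcal E^2\rho^2/f+\ell^2$. So $\rho\sin\alpha$ varies by at most a factor of $2$. The directions $v$ whose geodesics reach a radius $r'<r$ therefore have measure at most $C(r'/r)^3$.
* **(b)** $\ddot\rho\ge\rho/2$.
* **(c)** Reaching the radius $r'$ takes an arc length of at least $\log(r/r')-C$.

We also define

$$\Phi=-G_0'\sinh^3t,\qquad \Psi=G_0\Phi .$$

Then $\Phi(0)=1/2\pi^2$ and $\dot\Phi=-m^2G_0\sinh^3t$. Moreover $\Psi\ge c\,e^{(3-2\Delta)t}$ for all $t>0$, and $\Psi\le Ce^{(3-2\Delta)t}$ for $t\ge1$.

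### 4.2. Lower bound

Let $u=G_0(d(x,\cdot))$. For a test function $w$, integration in polar coordinates gives

$$\int u\,Pw=-\int dv\int j\,\partial_t(\Phi w)\,dt=w(x)-\int w\,d\nu,\qquad d\nu=\Phi\,(-dj)\,dv\ge0 .$$

The measure $\nu$ includes the jump of $j$ at the cut locus.

The function $G(x,\cdot)-u$ is nonnegative by (3.3), and $P$ maps it to $\nu$. By the maximum principle on an exhaustion of $X$, it is at least the potential $\int G(\cdot,z)\,d\nu(z)$. Evaluating at $x$ and using (3.3) again, we obtain, for any choice of $T=T(v)$,

$$E\ge\int dv\int\Psi\,(-dj)\ge c\int dv\;e^{(3-2\Delta)T}\,[1-j(T)]. \tag{4.2}$$

Take a geodesic starting at an angle $\vartheta$ to the inward radial direction, where $r_0/5r\le\vartheta\le\vartheta_0$ and $\vartheta_0$ is a small constant. By (a), it has $\sin\alpha\le2\vartheta r/\rho\le2/5$ until it reaches $r'=5\vartheta r$. It does so at an arc length $T=\log(1/\vartheta)+O(1)$, and $T\ge3$ if $\vartheta_0$ is small enough. We claim that

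$$1-j(T)\ge c\,r'^{-6}. \tag{4.3}$$

This is immediate if the cut point occurs by $T$, so suppose that it does not. The geodesic lies in the fixed set of a reflection of the horizon. The unit normal to that set is parallel along the geodesic and is an eigenvector of both $A$ and $\mathcal T$. By Section 2, its $\mathcal T$-eigenvalue is

$$\left(\frac{3\ell^2}{\rho^2}-1\right)\frac{M}{\rho^3}\le-\frac{M}{2\rho^3},$$

since $\ell^2/\rho^2\le\sin^2\alpha<1/6$. Its $A$-eigenvalue $a$ is therefore nonnegative.

On $[T-2,T]$ we have $\rho\le Cr'$, so (4.1) gives $\dot a\ge c\,r'^{-3}-4a$ whenever $a\le1$. Hence $a\ge c\,r'^{-3}$ on $[T-1,T]$. The second equation in (4.1) then gives $b\ge c\,r'^{-6}$ on $[T-\frac12,T]$, which proves (4.3).

Inserting (4.3) in (4.2), we find

$$E\ge c\,r^{-6}\int_{r_0/5r}^{\vartheta_0}\vartheta^{2\Delta-7}\,d\vartheta . \tag{4.4}$$

This is the lower bound of Theorem 2 in all three cases.

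### 4.3. Upper bound

To avoid the cut locus we use an auxiliary manifold $\tilde X$. In (2.1), multiply $M$ by a fixed smooth function of $r/r_0$ that vanishes for $r\le r_0/2$ and equals $1$ for $r\ge r_0$. Give the coordinates the ranges for which the $M=0$ metric is $\mathbb H^4$. Thus $\tau\in\mathbb R$ for $k=0,1$, and $\tau$ has period $2\pi$ for $k=-1$.

For large $r_0$, the manifold $\tilde X$ is complete and simply connected, and its curvature is close to $-1$. It has no cut points, and $|A|\le1$ by Hessian comparison [15]. Equation (4.1) and properties (a)–(c) still hold. For the rest of this section, geodesic quantities refer to $\tilde X$.

Let $N=\rho^{-3}$ where $\rho\ge r_0/2$, and $N=0$ elsewhere. Then $|\mathcal T|\le CN$. The trace of $\mathcal T$ is supported in the shell $r_0/2\le\rho\le r_0$, so $|\operatorname{tr}\mathcal T|\le CN^2$. Equation (4.1) and the Cauchy–Schwarz inequality give

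$$|A(t)|\le C\int_0^te^{-(t-t')}N\,dt',\qquad |b(t)|\le C\int_0^te^{-(t-t')}N^2\,dt'.$$

By (c), $N$ vanishes unless $\rho\ge\rho_-=\max(r_0/2,\,c\,re^{-t})$. By (a),

$$\int N^2\,dv\le C\int_{\rho_-}^\infty r'^{-7}(r'/r)^3\,dr'\le Cr^{-3}\rho_-^{-3}.$$

Consequently

$$\int|b|\,dv\le C\min\big(r^{-6}e^{3t},\,r^{-3}\big). \tag{4.5}$$

For $t\le1$ the geodesic stays in the Einstein region, and $|b|\le Ct^3r^{-6}$. By (b), each geodesic spends a bounded length in the shell. Hence $\int_0^t b\,dt'\ge-C$, that is, $j\le C$.

For small $\tau_0$, the region $\{|\tau|<2\tau_0,\ \rho>r_0\}$ is common to $X$ and $\tilde X$. Choose a fixed cutoff $h$, a product of a function of $\tau$ and a function of $\rho$, that is supported in this region and equals $1$ on $\{|\tau|\le\tau_0,\ \rho\ge2r_0\}$. Both $|\nabla h|$ and $\Box h$ are bounded.

On a geodesic segment with minimum radius $\rho_m\ge r_0$, we have $|\mathcal E|\le C\rho_m$. Property (b) then shows that $\tau$ changes by at most $C/\rho_m$. So a geodesic from $x$ can meet $\{h\ne1\}$ only after descending to some fixed radius. By (a) and (c),

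$$\int_{\{h\neq1\}}(G_0^2+G_0'^2)\,d\tilde V\le Cr^{-3}\int_{\log r-C}^\infty e^{(3-2\Delta)t}\,dt\le Cr^{-2\Delta}. \tag{4.6}$$

Now regard $u=h\,G_0(t)$ as a function on $X$. It satisfies $Pu=\delta_x+\sigma$, where

$$\sigma=h\,b\,G_0'-2\nabla h\cdot\nabla G_0-G_0\,\Box h$$

is bounded and square integrable. Thus $G(x,\cdot)=u-P^{-1}\sigma$, and (3.1) gives

$$E=-\int G(x,\cdot)\,\sigma=-\int u\,\sigma+\langle\sigma,P^{-1}\sigma\rangle .$$

Using (4.6) and $\|P^{-1}\|\le(\Delta-\frac32)^{-2}$, we obtain

$$\left|E-\int dv\int\Psi\,b\,j\,dt\right|\le Cr^{-2\Delta}+C\int dv\int G_0'^2\,b^2\sinh^3t\,dt. \tag{4.7}$$

Since $b$ is bounded, (4.5) now yields

$$E\le C\left[r^{-6}+r^{-2\Delta}+\int_1^\infty e^{(3-2\Delta)t}\min\big(r^{-6}e^{3t},r^{-3}\big)\,dt\right].$$

Splitting the integral at $t=\log r$ gives the upper bound of Theorem 2.

Finally, let $\Delta>3$. Divide $\rho$ by $r$, and multiply $\tau$ and the local angular coordinates by $r$. On any ball of fixed radius about $x$, the metric then converges smoothly to the Poincaré metric as $r\to\infty$. The Weyl tensor multiplied by $r^3/M$ converges to a limit independent of $k$ and $M$.

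By (4.1), the same is true of $r^3A/M$ and $r^6b/M^2$ at each fixed $t$, while $j\to1$. The bound (4.5) justifies dominated convergence in (4.7), whose right-hand side is $o(r^{-6})$. Hence $r^6E/M^2$ has a limit depending only on $\Delta$. It is positive by (4.4), and Theorem 2 is proved. ∎

## 5. Vacuum polarization on the event horizon

We now take $\mu=0$ and $\xi=1/6$. Then $\Delta=2$, $G_0=1/(4\pi^2\sinh^2d)$ and $\langle\hat\phi^2\rangle_{\rm adS}=-1/48\pi^2$ [16]. Equation (3.1) becomes

$$\langle\hat\phi^2\rangle_{\rm HH}=\lim_{y\to x}\left[G-\frac1{4\pi^2d^2}\right]+\frac1{16\pi^2}. \tag{5.1}$$

### 5.1. Reduction to a conformally flat problem

Put $u=1/r$ and $F(u)=1+ku^2-2Mu^3$. Define $\chi$ by $d\chi=-du/\sqrt F$, with $\chi=0$ on the horizon. Then

$$r^{-2}ds^2=d\chi^2+a^2\,d(\kappa\tau)^2+d\Omega_k^2,\qquad a=\sqrt F/\kappa .$$

The conformal wave operator of this metric is $-\hat\Box+2Mu$. The adS boundary lies at

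$$\chi_b=\int_0^1\frac{dz}{\sqrt{r_h^2(1-z^3)+kz^2(1-z)}}. \tag{5.2}$$

We compare this geometry with the one in which $a$ is replaced by $a_0=\sinh\chi$, $\chi$ or $\sin\chi$, for $k=1,0,-1$ respectively. Denote its Laplacian by $\Box_0$. With the pole at $\chi=0$, and with $\gamma$ the angular separation, its Green's function $H_0$ is given in the three cases by

$$8\pi^2H_0=\frac1{\cosh\chi-\cos\gamma},\qquad\frac2{\chi^2+\gamma^2},\qquad\frac1{\cosh\gamma-\cos\chi}.$$

For $x$ on the horizon, $G(x,\cdot)$ is independent of $\tau$. Write

$$G=\frac1{r_hr}\left(\frac{a_0}{a}\right)^{1/2}H .$$

Then $H$ is the Dirichlet Green's function of $-\Box_0+U$ on $\chi<\chi_b$. The potential is the smooth function

$$U=2Mu+\frac{(\sqrt a)''}{\sqrt a}-\frac{(\sqrt{a_0})''}{\sqrt{a_0}}=Y_0-Y,\qquad Y_0=\frac1{4a_0^2},\qquad Y=\frac{M^2u^4+4Mu-k}{4F},$$

where primes denote $\chi$-derivatives.

Direct substitution gives the identities

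$$Y'^2=4Y^2(4Y+k)+M^2,\qquad Y_0'^2=4Y_0^2(4Y_0+k). \tag{5.3}$$

Also $4Y+k=[4Mu+u^2(k-Mu)^2]/F\ge0$. So $Y$ decreases from $+\infty$ at the horizon to $-k/4$ at the boundary, and

$$\chi=\int_Y^\infty\frac{dy}{\sqrt{4y^2(4y+k)+M^2}}. \tag{5.4}$$

The function $Y_0$ obeys the same formula with $M=0$. We conclude that $U>0$ for $\chi>0$, that $U$ increases with $M$ at fixed $\chi$, and that $\chi_b$ decreases with $M$. Expanding (5.4) for large $Y$ gives $U=M^2\chi^4/7+O(\chi^6)$.

Define $S$ to be the limit of $8\pi^2(H_0-H)$ at the pole. Along $\gamma=0$ we have, with relative errors $O(\chi^4)$,

$$r=r_h\left(1+\tfrac12\kappa r_h\chi^2\right),\qquad d=r_h\chi\left(1+\tfrac16\kappa r_h\chi^2\right),$$

$$\left(\frac{a_0}a\right)^{1/2}=1+\frac{M\chi^2}{2r_h},\qquad H_0=\frac{1-k\chi^2/12}{4\pi^2\chi^2}.$$

Substituting in (5.1) and using (2.2), we obtain the exact formula

$$Z\equiv48\pi^2r_h^2\,\langle\hat\phi^2\rangle_{\rm HH}\big|_{r=r_h}=k+3r_h^2-6S . \tag{5.5}$$

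As a check, the Schwarzschild limit has $S\to0$ and gives Candelas' value. For $k=-1$ and $M=0$, the method of images gives $S=\frac12$ and hence the pure adS value.

By the maximum principle, $S$ increases when $U$ increases or when $\chi_b$ decreases. In particular, $S$ increases with $r_h$, and $S\ge S_0$, where $S_0$ is the value for $U=0$ and the same $\chi_b$. We have

$$S_0=\big\langle 8\pi^2H_0(\chi_b,\gamma)\big\rangle, \tag{5.6}$$

where $\langle\cdot\rangle$ is the average over the boundary with respect to the harmonic measure of $\Box_0$ at the pole. This is a probability measure. The average of a nonnegative harmonic function is at most its value at the pole, with equality when the function is bounded.

We need one property of $\chi_b$. By (5.2), $\chi_b^{-2}$ is the power mean of order $-\frac12$ of a positive function that is affine in $r_h^2$. It is therefore concave in $r_h^2$. Its slope at infinity is $J^{-2}$, where

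$$J=\int_0^1\frac{dz}{\sqrt{1-z^3}}=\frac{\sqrt\pi\,\Gamma(1/3)}{3\,\Gamma(5/6)}=1.402\ldots<\sqrt2 .$$

Hence

$$\frac{d(\chi_b^{-2})}{d(r_h^2)}>\frac12 . \tag{5.7}$$

### 5.2. $k=0$ horizons

The function $\gamma^2+\chi_b^2-\chi^2$ is harmonic and nonnegative, so $\langle\gamma^2\rangle\le\chi_b^2$. Jensen's inequality in (5.6) gives $S_0\ge\chi_b^{-2}=r_h^2/J^2$. Therefore

$$Z\le(3-6/J^2)\,r_h^2<0 .$$

### 5.3. $k=-1$ horizons

Here $\chi_b<\pi/2$. Put $\theta=\chi_b/2$. The function

$$\log\left[\cosh^2(\gamma/2)\cos^2(\chi/2)/\cos^2\theta\right]$$

is harmonic and nonnegative. So the variable $\lambda=\log\cosh^2(\gamma/2)$ satisfies $\langle\lambda\rangle\le-\log\cos^2\theta$.

The integrand in (5.6) equals $\frac12(e^\lambda-\cos^2\theta)^{-1}$, which is convex and decreasing in $\lambda$. Jensen's inequality gives

$$S_0\ge\frac1{\chi_b^2}+\psi(\theta),\qquad \psi(\theta)=\frac14\left[\frac1{\sin^2\theta}-\frac1{\theta^2}-\frac1{1+\cos^2\theta}\right].$$

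The function $\psi$ decreases on $(0,\pi/4]$. Indeed, $\csc^2\theta-\theta^{-2}$ is even and has positive Taylor coefficients. Its derivative divided by $\theta$ is thus at most the value at $\pi/4$, which is below $0.17$. The derivative of $1/(1+\cos^2\theta)$ is at least $\frac14\sin2\theta\ge\theta/\pi$.

It follows that

$$Z\le-1+\left(3r_h^2-6\chi_b^{-2}\right)-6\psi(\theta),$$

and by (5.7) the right-hand side strictly decreases with $r_h$. At $r_h=1$ we have $\theta=\pi/4$, and the right-hand side vanishes. So $Z<0$ for all $r_h>1$.

### 5.4. $k=1$ horizons

Write $s=\sinh\chi$ and $c=\cosh\chi$, with a subscript $b$ for boundary values. We need bounds on $S$ from both sides, and a bound on its rate of increase.

**Bounds on $S_0$.** The functions $P_l(c)P_l(\cos\gamma)$ are harmonic, where $P_l$ is a Legendre polynomial. So $y=\cos\gamma$ satisfies $\langle P_l(y)\rangle=1/P_l(c_b)$. Its mean is $y_0=1/c_b$, and its variance is $(c_b-y_0)^2/(3c_b^2-1)$. Averaging the identity

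$$\frac1{c_b-y}=\frac1{c_b-y_0}+\frac{y-y_0}{(c_b-y_0)^2}+\frac{(y-y_0)^2}{(c_b-y_0)^2(c_b-y)}$$

gives

$$\frac{c_b}{s_b^2}+\frac1{(3c_b^2-1)(c_b+1)}\le S_0\le\frac{c_b}{s_b^2}+\frac1{(3c_b^2-1)(c_b-1)}. \tag{5.8}$$

**A bound on $U$.** Differentiating (5.3) gives $U''=(48Y_0+4-24U)U$. The positive function $w=-Y_0'=c/2s^3$ satisfies $w''=(48Y_0+4)w$. So $wU'-w'U$ decreases from its value $M^2/2$ at $\chi=0$. Integrating, we find

$$U\le\frac{M^2c}{s^3}\int_0^\chi\frac{s^6}{c^2}\,d\chi\le\frac{M^2s^4}{7+4s^2}\le\frac2{25}M^2s^2c. \tag{5.9}$$

The second step holds because

$$\frac{d}{d\chi}\,\frac{s^7}{c(7+4s^2)}=\frac{s^6}{c^2}\,\frac{49+62s^2+16s^4}{49+56s^2+16s^4}.$$

The third is equivalent to $(c-2)^2(8c+7)+2c-3\ge0$, which holds for $c\ge1$.

**An upper bound on $S$.** Let $H^{(0)}$ be the Dirichlet Green's function for $U=0$. Its multipole expansion is

$$8\pi^2H^{(0)}=\sum_l(2l+1)\,q_l(\chi)P_l(\cos\gamma),\qquad q_l=Q_l(c)-\frac{Q_l(c_b)}{P_l(c_b)}P_l(c),$$

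where $Q_l$ is a Legendre function of the second kind. The resolvent identity and $H\le H^{(0)}$ give

$$S-S_0\le\sum_l(2l+1)\int_0^{\chi_b}U\,q_l^2\,s\,d\chi .$$

For $l=0$ we use $q_0=\int_\chi^{\chi_b}d\chi/s\le1/s-1/s_b$. With the last bound in (5.9), this term is at most $M^2s_b^2/150$.

For $l\ge1$ we use $0\le q_l\le Q_l$. Parseval's identity for $1/(c-y)$ gives $\sum_l(2l+1)Q_l^2=s^{-2}$. Since $Q_0=\operatorname{arsinh}(1/s)\ge s^{-1}-s^{-3}/6$ and $Q_0\le s^{-1}$, the terms with $l\ge1$ sum to at most $1/3s^4$. By the middle bound in (5.9), they contribute at most

$$\frac{M^2}3\int_1^{c_b}\frac{dc}{4c^2+3}\le\frac{M^2(c_b-1)}{3(4c_b+3)} .$$

Altogether,

$$S\le\frac{c_b}{s_b^2}+\frac1{(3c_b^2-1)(c_b-1)}+M^2\left[\frac{s_b^2}{150}+\frac{c_b-1}{3(4c_b+3)}\right]. \tag{5.10}$$

**The rate of increase of $S$.** Let $p_l$ be the regular solution of $(sp_l')'=[l(l+1)+U]sp_l$ with $p_l(0)=1$. The radial modes of $H$ are $p_l\int_\chi^{\chi_b}d\chi/(sp_l^2)$. At fixed $U$, therefore,

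$$-\frac{\partial S}{\partial\chi_b}=\sum_l\frac{2l+1}{s_b\,p_l(\chi_b)^2}.$$

Write $p_l=P_l(c)\,v$, so that $(sP_l^2v')'=UsP_l^2v$. Both $P_l(c)$ and $v$ are nondecreasing, so $v'/v\le s^{-1}\int_0^\chi Us\,d\chi$. Hence $v(\chi_b)\le e^\eta$, where by (5.9)

$$\eta=\int_0^{\chi_b}Usq_0\,d\chi\le\frac{M^2s_b^3}{150}. \tag{5.11}$$

When $r_h$ increases, $U$ increases too, and this can only increase $S$. Also $-d\chi_b/d(r_h^2)>\chi_b^3/4$ by (5.7). Keeping only $l=0$ and $l=1$, we obtain the following bound on the upper right derivative:

$$\frac{dZ}{d(r_h^2)}\le3-\frac32\,e^{-2\eta}D(\chi_b),\qquad D(\chi)=\frac{\chi^3}{s}\left(1+\frac3{c^2}\right). \tag{5.12}$$

### 5.5. Sign of the vacuum polarization for $k=1$

It remains to evaluate these bounds at five radii. Put

$$B=\sqrt{(1+r_h^2)(1+3r_h^2)},\qquad n=\frac12+\frac{2+3r_h^2}{4B},\qquad \tan\frac\varphi2=\frac{r_h}{\sqrt B}.$$

The substitution $4y+1+r_h^2=B\tan^2(\theta/2)$ in (5.4) gives

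$$\chi_b=\frac{2\mathsf K(n)-\mathsf F(\varphi|n)}{2\sqrt B},$$

where $\mathsf K$ and $\mathsf F$ are the complete and incomplete elliptic integrals of the first kind with parameter $n$. Since $\cos\theta\le\sqrt{1-n\sin^2\theta}$, we have

$$n^{-1/2}\operatorname{artanh}(\sqrt n\sin\varphi)\le\mathsf F(\varphi|n)\le\operatorname{artanh}(\sin\varphi).$$

Three steps of the arithmetic–geometric mean determine $\mathsf K$ to the accuracy required, so Table 1 can be checked by hand. In (5.10) we evaluate the first two terms at the lower end of the interval for $\chi_b$, and the bracket at the upper end. In (5.8) we use the upper end.

| $r_h$ | $M$ | $\mathsf K(n)$ | interval containing $\chi_b$ | bound | from |
|---|---|---|---|---|---|
| $1/3$ | $5/27$ | $3.3363$ | $(2.741,\,2.743)$ | $6S<0.89$ | (5.10) |
| $4/9$ | $194/729$ | $3.1451$ | $(2.337,\,2.341)$ | $6S<1.32$ | (5.10) |
| $1/2$ | $5/16$ | $3.0786$ | $(2.171,\,2.177)$ | $6S<1.57$ | (5.10) |
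| $3/5$ | $51/125$ | $2.9904$ | $(1.919,\,1.927)$ | $6S<2.075$ | (5.10) |
| $3/4$ | $75/128$ | $2.9071$ | $(1.624,\,1.637)$ | $6S>2.69$ | (5.8) |

*Table 1. Bounds on $S$ for spherical horizons.*

**The range $r_h\le1/2$.** Since $S$ increases with $r_h$, the first three rows and (5.5) give

$$Z>1-0.89\ \text{ on }(0,\tfrac13],\qquad Z>\tfrac43-1.32\ \text{ on }[\tfrac13,\tfrac49],\qquad Z>\tfrac{43}{27}-1.57\ \text{ on }[\tfrac49,\tfrac12].$$

So $Z>0$ throughout this range.

**The range $1/2\le r_h\le3/4$.** On each of $[\frac12,\frac35]$ and $[\frac35,\frac34]$, bound $M$ by its value at the right end and $s_b$ by its value at the left end. Then (5.11) gives $\eta<0.1$.

By the arithmetic–geometric mean inequality, $1+3/c^2\ge4/\sqrt{3c}$, so $D\ge4\chi^3/(s\sqrt{3c})$. The logarithm of this lower bound has second derivative $-3\chi^{-2}+s^{-2}-\frac12c^{-2}<0$. The lower bound exceeds $2.49$ at both $\chi=1.62$ and $\chi=2.18$. Therefore $D(\chi_b)>2.49>2e^{0.2}$ over the whole range, and by (5.12) $Z$ is strictly decreasing there.

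The last two rows of Table 1 give

$$Z(3/5)>2.08-2.075>0,\qquad Z(3/4)<2.6875-2.69<0 .$$

The continuous function $Z$ thus has exactly one zero in this range, and the zero lies in $(3/5,3/4)$.

**The range $r_h\ge3/4$.** Write the lower bound in (5.8) as $\chi_b^{-2}+\psi_1(\chi_b)$. The function $\psi_1$ is decreasing wherever $c/s^2-\chi^{-2}$ is decreasing, that is, wherever $(s/\chi)^3<1+s^2/2$.

This inequality holds for $0<\chi^2\le3$. Indeed $(s/\chi)^3\le e^{\chi^2/2}$, and comparison of Taylor series gives

$$1+\frac{s^2}2-e^{\chi^2/2}\ge\frac{\chi^4}{24}-\frac{\chi^8}{384\,(1-\chi^2/10)}>0 .$$

In the present range $\chi_b<1.637$, so by (5.7) the upper bound

$$Z\le1+\left(3r_h^2-6\chi_b^{-2}\right)-6\psi_1(\chi_b)$$

decreases with $r_h$. It is negative at $r_h=3/4$ by the last row of Table 1. So $Z<0$ for all $r_h\ge3/4$.

Together with Sections 5.2 and 5.3, this proves Theorem 3. ∎

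## 6. Conclusions

We have shown that the VP on a topological black hole of positive mass lies strictly above the adS vacuum value and converges to it at infinity. This behaviour was seen numerically in [3] for the conformal field on particular backgrounds. It holds for all three horizon geometries and for every field mass and coupling with $\Delta>3/2$.

The horizon geometry never affects the exponent of the convergence. For the conformal field the excess is of order $r^{-4}$ for every $k$. The differences in the rate of approach reported in [3] can therefore reflect only coefficients and subleading terms. For $\Delta>3$ even the leading coefficient is independent of $k$, since it is fixed by the local Weyl curvature.

Theorem 3 settles the conjecture of [3] in the negative, under either notion of stability:

* Spherical black holes with $L/\sqrt3<r_h\le3L/5$ have positive specific heat, yet their horizon VP is positive.
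* Those with $3L/4\le r_h<L$ lie on the unstable side of the Hawking–Page transition, yet their horizon VP is negative.

One implication survives for each notion. A negative horizon VP implies positive specific heat. A positive horizon VP implies that the horizon is spherical and that the black hole is globally unstable.

We have not proved that the VP decreases monotonically with $r$ across the whole exterior, as the plots in [3] suggest. Nor have we treated hyperbolic black holes of negative mass, Robin boundary conditions or the stress-energy tensor. The comparison argument of Section 3 uses no symmetry, so Theorem 1 also holds for the toroidal and higher-genus quotients of these black holes. It would be interesting to know whether any component of the stress-energy tensor obeys a similar inequality.

## References

[1] Candelas P 1980 *Phys. Rev.* D **21** 2185

[2] Flachi A and Tanaka T 2008 *Phys. Rev.* D **78** 064011

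[3] Morley T, Taylor P and Winstanley E 2018 Vacuum polarization on topological black holes, arXiv:1808.04386

[4] Breen C and Taylor P 2018 Vacuum polarization for varying quantum scalar field parameters in Schwarzschild–anti-de Sitter spacetime, arXiv:1809.07781

[5] Morley T, Winstanley E and Taylor P 2021 *Phys. Rev.* D **103** 045007

[6] Cheeger J and Yau S-T 1981 *Commun. Pure Appl. Math.* **34** 465

[7] Sanders K 2016 Local vs. global temperature under a positive curvature condition, arXiv:1605.00895

[8] Gursky M and Malchiodi A 2025 Mass and volume of four-dimensional Einstein metrics, arXiv:2512.07257; 2026 Einstein four-manifolds of positive sectional curvature and ADM mass, arXiv:2609.30803

[9] Manea C 2025 Sharp gradient estimates and monotonicity in positive Ricci curvature, arXiv:2512.05467

[10] Grinberg M and Maldacena J 2021 *J. High Energy Phys.* JHEP03(2021)131

[11] Breen C and Ottewill A C 2010 *Phys. Rev.* D **82** 084019

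[12] Hawking S W and Page D N 1983 *Commun. Math. Phys.* **87** 577

[13] Décanini Y and Folacci A 2008 *Phys. Rev.* D **78** 044025

[14] Vassilevich D V 2003 *Phys. Rep.* **388** 279

[15] Petersen P 2016 *Riemannian Geometry* 3rd edn (Cham: Springer)

[16] Kent C and Winstanley E 2015 *Phys. Rev.* D **91** 044044
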